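\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Horizonless string stars of arbitrary mass}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the heterotic thermalon with quartic coupling $\lambda>0$, coupled non-linearly to gravity in 4 dimensions, has smooth, asymptotically flat, horizonless solutions of every mass $M>0$. This holds whether the dilaton is frozen or dynamical. At large mass the exterior tends to the Schwarzschild geometry, and the inverse temperature and entropy approach the Hawking values times a common factor. With a dynamical dilaton this factor is $1$ if and only if $\lambda=16\pi G$ in string units. With a frozen dilaton the interior is hyperbolic, as Hewitt conjectured, but the factor is less than $1$ whenever $\lambda\geq 40\pi G/3$.

\medskip
PACS numbers: 11.25.Sq, 11.25.Mj, 04.70.Dy.
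\end{abstract}

\section{Introduction}

In this paper we will show that the quartic effective theory of the heterotic thermal winding mode, or thermalon [1], contains regular objects of arbitrarily large mass which look like black holes from outside. Hewitt [2] proposed such `string stars'. He found a space-filling broken symmetry phase (BSP) with hyperbolic spatial geometry. He then suggested that a finite region of it could be joined to a black hole exterior and would carry the Hawking entropy. His later work [3] treats weak condensates and the space-filling phase, but leaves the finite regions as a conjecture.

Two other lines of work are close to ours. The Horowitz--Polchinski solutions [4,5] are regular, but are obtained in a Newtonian approximation near the Hagedorn temperature (see [6] for a recent account). Far from that temperature, Brustein, Giveon, Itzhaki and Zigdon [7] found numerically that a type II condensate can puncture the two dimensional cigar and carry its entropy. Krishnan and Talukdar [8] extended this to the cap region in 4 dimensions. These punctured solutions end in an infinite throat where the fields diverge, and the Hawking temperature is put in through the boundary conditions.

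Our solutions extend from a regular centre to infinity, and their temperature is derived. We treat both the \emph{frozen} model of [2], in which the dilaton is held constant, and the \emph{dynamical} model, in which it is varied. Let $\beta_\infty$ be the inverse temperature at infinity, $S$ the entropy, and $\beta_H=\pi(1+\sqrt2)$. For each model and each $\lambda>0$ we construct a family $\mathcal G$ of smooth, spherical, asymptotically flat solutions on $S^1\times\mathbb R^3$ with the following properties.

\begin{itemize}
\item[(A)] Every $M>0$ occurs in $\mathcal G$, and so does every $\beta_\infty>\beta_H$.

\item[(B)] As $M\to\infty$ the metric, scaled by $GM$, tends to the Schwarzschild metric on $r>2GM$. The interior tends to the BSP, apart from a boundary layer of bounded thickness. Every sequence with $M\to\infty$ has a subsequence on which
\begin{equation}
\frac{\beta_\infty}{8\pi GM}\to\sigma,\qquad
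\frac{S}{4\pi GM^2}\to\sigma,\qquad 0<\sigma<\infty. \label{MAIN}
\end{equation}

\item[(C)] In the dynamical model $\sigma-1$ has the sign of $16\pi G-\lambda$. In particular, at $\lambda=16\pi G$ both ratios tend to $1$, with no need for a subsequence. In the frozen model $\sigma<1$ for all $\lambda\ge 40\pi G/3$.
\end{itemize}

In section 2 we construct the solutions by an overshoot--undershoot argument of the kind used by Coleman [9]. In section 3 we study the boundary layer of a large star, which fixes its thermodynamics. The results are theorems about the effective action (\ref{ACT}) below. Their limitations as statements about string theory are discussed in section 4.

\section{Broken Symmetry Phase}

We use the units and free energy of [2], with the gradient term normalised to give the wave equation of [3]. The local inverse temperature is $\beta=\pi b$, and
\begin{equation}
I=\int d^4x\sqrt g\,e^{-2\Phi}\Big[-\frac{\mathcal R+4(\nabla\Phi)^2}{16\pi G}
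+|\nabla\phi|^2+m^2|\phi|^2+\lambda|\phi|^4\Big], \label{ACT}
\end{equation}
where $m^2=b^2+b^{-2}-6$. The metric is $b^2d\tau^2+dx^2+r^2d\Omega^2$ with $\tau\sim\tau+\pi$. All fields depend only on $x$, and $\phi$ is real. Put
\begin{gather*}
f=\sqrt{8\pi G}\,\phi,\quad \ell=\frac{\lambda}{8\pi G},\quad q=\ell f^2,\quad u=\ln b,\quad y=b^{-2},\\
V=(m^2+q)f^2,\quad Q=m^2+2q,\quad T=V+\tfrac12V_u,\quad p=f'^2-V,\\
n=e^{\nu}=be^{-2\Phi},\quad w=nr^2,\quad H=r'/r,\quad \theta=w'/w=\nu'+2H,
\end{gather*}
where $V_u=\partial V/\partial u=2(b^2-y)f^2$. The reduced Lagrangian is proportional to $w(-\theta^2+u'^2+2H^2-2r^{-2}+2f'^2+2V)$.

Let $\epsilon=1$ in the frozen model and $\epsilon=0$ in the dynamical model. In terms of the fluxes $j=wu'$, $k=w\nu'$ and $\iota=wH$, the field equations are
\begin{equation}
\begin{aligned}
(wf')'&=wQf, & j'&=w(V_u-\epsilon T),\\
k'&=w(-2V+\epsilon T),\qquad & \iota'&=w(r^{-2}-\epsilon T),
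\end{aligned}\label{EOM}
\end{equation}
together with the constraint
\begin{equation}
\theta^2=u'^2+2H^2+2r^{-2}+2p. \label{CON}
\end{equation}
In the frozen model $k=j$, and $j'=wf^2P$ with $P=6-2y-q$. By the \emph{planar} equations we mean (\ref{EOM},\ref{CON}) with $r^{-2}$ deleted. Below, $c$ and $K$ denote positive constants which may change from line to line.

The equations are unchanged if $n$ is multiplied by a constant. In any normalisation, the Einstein frame mass and the entropy are
\begin{equation}
GM=\frac{j_\infty+k_\infty}{2n_\infty},\qquad
S=\frac{\pi b_\infty}{2Gn_\infty}\int_0^\infty wV_u\,dx. \label{MS}
\end{equation}
Here $S=(\beta_\infty\partial_{\beta_\infty}-1)I$ is the usual thermodynamic entropy, as in [5,7]. We do not use the modified entropy density suggested in [2].

A regular centre is specified by the values $(u_0,f_0)$ at $x=0$, with $j=k=f'=r=0$ and $r'=1$. Write the last of (\ref{EOM}) as $(n(r^2)')'=2n(1-\epsilon r^2T)$ and integrate each equation twice. This gives a contraction for $(u,\nu,f,r^2/x^2)$ on a short interval. Hence there is a unique regular solution, depending continuously on the data. By (\ref{EOM}), $w^2$ times the difference of the two sides of (\ref{CON}) is constant. It vanishes at the centre, so the constraint holds.

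\medskip
\emph{The space-filling phase.} There is exactly one point $\mathsf C=(u_C,f_C)$ with $f_C>0$ at which $u$ and $f$ can be constant:
\begin{align*}
\text{frozen:}&\quad y_C=1+2/\sqrt3,\quad q_C=6-2y_C;\\
\text{dynamical:}&\quad y_C=1,\quad q_C=2.
\end{align*}
The first is the hyperbolic phase of [2]. The second, in planar form, is a linear dilaton at the self-dual temperature, similar to the phase found in [10]. We write $\mathsf H=(u_H,0)$ for the Hagedorn point, $e^{u_H}=1+\sqrt2$.

From (\ref{EOM}) we have
\begin{equation}
p'=-2\theta f'^2-V_uu'. \label{PP}
\end{equation}
Set $h=\theta-H$ and define an energy $E$ as follows:
\begin{equation}
\begin{aligned}
\text{frozen:}&\quad E=y(u'^2+p), & E'&=-4yh(u'^2+f'^2);\\
\text{dynamical:}&\quad E=\tfrac12u'^2+p, & E'&=-\theta(u'^2+2f'^2).
\end{aligned}\label{EN}
\end{equation}
At rest $E$ equals $-yV$ or $-V$ respectively. Maximising first over $q$ and then over $y$ shows that this has its unique global maximum $E_C$ at $\mathsf C$. We will also need
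\begin{gather}
h^2=r^{-2}+\tfrac12(u'^2+\nu'^2)+p,\qquad (wh)'=w(r^{-2}-2V), \label{HH}\\
\text{frozen:}\quad H(H+2u')=r^{-2}+p, \label{FR}\\
\text{dynamical:}\quad \theta'=-u'^2-2H^2-2f'^2. \label{DY}
\end{gather}

\medskip
\emph{Confined solutions.} Define a region $\Omega$ of the half plane $f\geq0$ by
\begin{align*}
\text{frozen:}&\quad y\le3,\quad q\le\max(q_C,6-2y);\\
\text{dynamical:}&\quad u\ge0,\quad q\le2.
\end{align*}
We call a solution \emph{confined} for as long as $(u,f)\in\Omega$ and $p\ge0$. The confined central data form a closed topological disc $\mathcal D=\Omega\cap\{m^2+q\le0\}$, if we discard the trivial data with $f_0=0$, $u_0>u_H$.

While a solution is confined, $\theta>0$ and $h\geq(1-2^{-1/2})\theta$ by (\ref{CON}), so $E$ does not increase. Also $H>0$, by (\ref{FR}) or by $\iota'=n$. Since $j'\ge0$ in $\Omega\cap\{u\ge u_C\}$, we have $u'\geq0$ once $u>u_C$, strictly so in the interior of $\Omega$. Further,
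\[
\theta'+\theta^2=2r^{-2}-2V-\epsilon T\le 2r^{-2}+K .
\]
Thus $\theta$ is bounded away from the centre, uniformly over $\mathcal D$. By (\ref{CON}) so are $u'$, $H$ and $p$, and a confined solution cannot become singular. Finally, put $R=nr$ and $s=\int_0^xn\,dx$. Then $R'=Rh\ge n$, so
\begin{equation}
R\ge s,\qquad \int_x\frac{dx}{w}=\int_x\frac{n\,dx}{R^2}\le\frac1{R(x)}. \label{RS}
\end{equation}

Take data with $f_0>0$, other than $\mathsf C$. Then $E<E_C$, so the solution cannot reach $\mathsf C$ while confined. In the dynamical model the edge $u=0$ is invariant and cannot be reached from $u>0$. First contact with any other part of the boundary is followed at once by exit, as we now check. We divide the exits into two types.

\emph{Type 1.} At $f=0$ we have $f'<0$, by uniqueness for the $f$ equation. In the frozen model, $j'=-wqf^2<0$ on $y=3$. On $q=q_C$, $y>y_C$ we have $Q>0$, so $(wf')'>0$.

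\emph{Type 2.} In the dynamical model $Q>0$ on $q=2$, $u>0$. In the frozen model, on $P=0$, $y<y_C$, we have $Q=6+y^{-1}-3y>0$, and so
\[
(wP')'=-w(8yu'^2+2\ell f'^2+2qQ)<0 .
\]
At any remaining contact $p=0$ and $f>0$. Then $V\ge0$, which in $\Omega$ forces $u>0$. Hence $V_uu'>0$ at, or immediately after, the contact, and $p$ becomes negative by (\ref{PP}).

Once $\mathsf C$ and the states $f=f'=0$ are removed, the two exit sets are closed and disjoint in the space of $(u,f,u',f')$. By continuous dependence, the data giving each type form an open set.

Near a point $(u_0,0)\neq\mathsf H$ of $\mathcal D$, the ratio $f/f_0$ is close to $\sin(|m|x)/|m|x$, and the exit is of type 1. We therefore count these edge points as type 1. We define $\mathcal G$ to consist of the remaining points of $\mathcal D\setminus\{\mathsf C,\mathsf H\}$, which have neither type. Their solutions are confined for all $x$.

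These solutions have $q\le2$. Otherwise there would be a point with $q>2$ and $f'\ge0$. Beyond it $Q\geq c$, and since $\theta$ is bounded, $f$ would be unbounded. In the dynamical model they also have $f'\le0$. Otherwise there would be a point with $f'>0$ and $Q>0$, beyond which $Q$ increases, with the same result.

\medskip
\emph{Every solution in $\mathcal G$ reaches $u>u_H$.} The proof uses only the properties just listed and $E(\infty)<E_C$. For later use we give it for the planar equations as well.

Suppose first that $\sup u<u_H$. Then $u,f,u',f',H,\theta$ are bounded at large $x$. Any sequence of translates to $x=\infty$ therefore has a subsequence converging to a bounded solution on $\mathbb R$, on which $E$ and $r^{-2}$ are constant. If $r^{-2}>0$ there, then $H=0$, contradicting (\ref{FR}) in the frozen model and $H'+\theta H=r^{-2}$ in the dynamical one. So $r^{-2}=0$.

If $E>0$ on the limit, (\ref{EN}) forces it to be $\mathsf C$, contradicting $E<E_C$. So $u'=p=0$. Then $H=0$, by (\ref{FR}) in the frozen model. The same follows from (\ref{DY}) in the dynamical model, where $\theta$ is monotone and so constant on the limit. Hence $\theta=0$ and
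\[
(f^2)''=4f'^2+2\ell f^4 .
\]
A bounded convex function on $\mathbb R$ is constant, so $f=0$ on the limit. For the original solution, therefore, $\theta\to0$ and $f\to0$, and $Q\le-c$ at large $x$. The equation $f''+\theta f'=Qf$ is then oscillatory, contradicting $f>0$.

Suppose next that $u$ increases to $u_H$. At large $x$,
\[
j'\ge cwf^2,\qquad |k'|\le Kj',\qquad -2wV\le-2wm^2f^2\le j'/2 .
\]
Thus $j$ is positive and increasing, and $|\nu'|\le Ku'$, so $n$ has a positive finite limit. Now integrate the second of (\ref{HH}) and use $j\le\sqrt2\,wh$. This gives $wh\le K$ in the planar case and $wh\le Kx$ in the spherical case. In the planar case it follows that $w\le Kx$, so $u'=j/w$ is not integrable, a contradiction.

In the spherical case $cx^2\le w\le Kx^2$, using (\ref{RS}). Hence $u_H-u(x)\ge cj(x)/x$. Let $\xi=\sin(\pi x/L)$ on $[L,2L]$. Then
\[
0\le\int wf^2\big((\xi/f)'\big)^2=\int w(\xi'^2+m^2\xi^2+2q\xi^2)
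\le KL-cL^2j(2L)+Kj(2L),
\]
which is false for large $L$. This proves the claim.

\medskip
\emph{Asymptotic flatness.} Choose $x_1$ with $u(x_1)>u_H$ and put $m_1=m(x_1)>0$. Beyond $x_1$ the condition $p\ge0$ gives $|f'|\ge mf$. Since $f$ is bounded, $f'\le-m_1f$. The positive quantity $Z=-wff'$ satisfies
\[
Z'=-w(f'^2+Qf^2)\le-2m_1Z .
\]
So $Z$ decays exponentially. Since $b^2\le m^2+6$, for $x\geq x_1$ we get
\begin{equation}
\int_x^\infty w\,(p+|V|+|V_u|)\,dx\le K(1+m_1^{-2})Z(x). \label{TAIL}
\end{equation}
This estimate also holds for the planar equations.

It follows that $j$, $k$ and $\iota-s$ converge. By (\ref{RS}) so do $u$ and $\nu$. Since $(R^2)'=2n(\iota+k)$, we have $R^2=s^2+O(s)$ and $r'=\iota/R=1+O(1/r)$. Each point of $\mathcal G$ therefore gives a smooth, asymptotically flat solution with $b$ bounded away from zero and $\beta_\infty>\beta_H$.

The mass is positive. Indeed $j_\infty>0$, while $k_\infty=j_\infty$ in the frozen model. In the dynamical model $\int_0^\infty Z'=0$ gives $k_\infty=2\int w(f'^2+\ell f^4)>0$. The bounds (\ref{RS}) and (\ref{TAIL}) are locally uniform on $\mathcal G$, so $M$ and $\beta_\infty$ are continuous there.

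\medskip
\emph{The Hagedorn end.} Let a sequence in $\mathcal G$ tend to $\mathsf H$. Put $\delta=\max(u_H-u_0,f_0)$, $z=\sqrt\delta\,x$, $u=u_H+\delta U$, $f=f_0g$ and $n(0)=1$. Along a subsequence $f_0/\delta\to\alpha$, and the equations tend to the flat space radial system
\[
\Delta U=c_1\alpha^2g^2,\qquad \Delta g=c_2Ug,\qquad c_1,c_2>0,
\]
with $g(0)=1$, $g\ge0$ and $\max(\alpha,-U(0))=1$.

If $U\le0$ everywhere, then $U\le-c/z$ at large $z$ and $g$ oscillates, which is impossible. So $U(z_1)>0$ for some $z_1$. At the corresponding $x_1$ we have
\[
j,k=O(\delta^{1/2}),\quad Z=O(\delta^{3/2}),\quad m_1^2\ge c\delta,\quad R\ge c\delta^{-1/2}.
\]
Equations (\ref{RS}) and (\ref{TAIL}) now give $M\to0$ and $\beta_\infty\to\beta_H$.

\medskip
\emph{Existence.} The points $\mathsf C$ and $\mathsf H$ divide $\partial\mathcal D$ into two open arcs. The arc containing the edge $f_0=0$ has type 1. (On the edge $u_0=0$ of the dynamical model the solution never reaches $u_H$. It must therefore exit, and can only do so at $f=0$.) The other arc has type 2, with exit at $x=0$.

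Since the two types are open and disjoint, every path joining the arcs meets the compact set $\mathcal G\cup\{\mathsf C,\mathsf H\}$. By the standard separation property of the disc, this set contains a connected subset joining $\mathsf H$ to $\mathsf C$. We show next that $M$ and $\beta_\infty$ tend to infinity at $\mathsf C$. Statement (A) then follows from the intermediate value theorem.

\section{Boundary Layer}

Let a sequence in $\mathcal G$ tend to $\mathsf C$. Any sequence with $M\to\infty$ does so, because $M$ is continuous on $\mathcal G\cup\{\mathsf H\}$. Fix a small $d>0$. Let $x_0$ be the first point where $(u,f,u',f')$ is at distance $d$ from $(u_C,f_C,0,0)$, and normalise $w(x_0)=1$.

On the space-filling solution $r\to\infty$, by the argument used above to show $r^{-2}=0$. Continuous dependence then gives $x_0\to\infty$ and $r(x_0)\to\infty$. By the uniform bounds, the translates by $x_0$ have a subsequence converging to a planar solution on $\mathbb R$. We call this limit a \emph{wall}.

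The wall is confined, has $f>0$, and inherits the weak inequalities of section 2. It is not the constant solution, so $E(\infty)<E_C$. It therefore crosses $u_H$ at a finite point. This holds for every small $d$ and every subsequence. Thus a large star lies within any given distance of $\mathsf C$ at all points more than a bounded depth below its Hagedorn surface $u=u_H$.

In the frozen model the interior is thus asymptotically hyperbolic, with curvature radius $(-V_C)^{-1/2}=\sqrt\ell/q_C$. By (\ref{FR}), and the relation $r(x_0)\asymp GM$ obtained below, its proper radius is $(\sqrt\ell/q_C+o(1))\ln M$. This is the geometry anticipated in [2].

\medskip
\emph{The outside of the wall.} Multiplying (\ref{CON}) by $w^2$ gives
\begin{equation}
D\equiv R^2-\iota(\iota+2k)=\tfrac12(k^2-j^2)-w^2p, \label{DD}
\end{equation}
where $R^2$ is omitted in the planar case. By (\ref{TAIL}) the fluxes of the wall converge exponentially to limits $j_*>0$, $k_*$ and $\iota_*\ge0$. Hence $w'=k+2\iota$ is bounded. The negative increasing function $wf'$ must tend to zero, since otherwise $f$ would become negative. So $w^2p\to0$.

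In the frozen model $k=j$, and (\ref{DD}) gives $\iota_*=0$. In the dynamical model $\iota$ is constant. It vanishes because $H$ is bounded and $\theta\ge c$ for $x\leq0$, so that $w\to0$ as $x\to-\infty$. Then $k=w\theta\geq0$, and (\ref{DD}) gives $k_*=j_*$.

In both cases $(\ln(w/b))'=(w'-j)/w$ decays exponentially. There is therefore a number $0<\sigma<\infty$ such that
\begin{equation}
b'\to2\sigma,\qquad b\theta\to2\sigma \label{SIG}
\end{equation}
exponentially fast. The outside of the wall is Rindler space. Its temperature equals the Unruh temperature only if $\sigma=1$. Since there is no horizon, regularity does not impose this value.

\medskip
\emph{Matching to infinity.} Given a small $\delta>0$, choose $L$ so that on the wall at $x=L$ we have $\theta<1<m$, and each of $|j-j_*|$, $|k-j_*|$, $\iota$, $Z$, $|b'-2\sigma|$ is less than $\delta$. Far enough along the sequence, the same holds for the stars at $x_L=x_0+L$. Also $s_L\le R_L=w_L/r_L\to0$.

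Put $t=s-s_L$. By (\ref{TAIL}), uniformly for $t\ge0$,
\begin{equation}
j,k=j_*+O(\delta),\quad \iota=t+O(\delta),\quad
R^2=R_L^2+t^2+2(j_*+O(\delta))t. \label{EXT}
\end{equation}
In particular $\int_0^\infty dt/R^2=O(|\ln R_L|)$. We claim that
\begin{equation}
\int_0^\infty(|D|+w^2p)\,\frac{dt}{R^2}=O(\delta)+o(1). \label{ERR}
\end{equation}
Since $dt/R^2=dx/w$, the $p$ term is covered by (\ref{TAIL}). In the frozen model $D=-w^2p$, so nothing more is needed.

In the dynamical model $\iota=s\le R$, so $D(x_L)=O(R_L)$, and (\ref{EOM}) gives $D'=4\iota wV$. By (\ref{DY}) $\theta$ stays below $1$, so $\iota\le w/r\le R_Le^{x-x_L}$. Also $0\le wV\le-Z'$ and $Z\le\delta e^{-2(x-x_L)}$. Hence $D=O(R_L)$ throughout. Its contribution is $O(R_L|\ln R_L|)$, which proves (\ref{ERR}).

Now (\ref{DD}) gives the exact relations
\[
\frac{d\ln r}{dt}=\frac{1-D/R^2}{\iota+2k},\qquad
\frac{d\Phi}{dt}=-\frac{D+w^2p}{(j+k)R^2}.
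\]
Write $\simeq$ for equality up to a factor $1+O(\delta)+o(1)$. Integrating with (\ref{EXT}) and (\ref{ERR}), we find $r\simeq r_L(1+t/2j_*)$ and $b/n\simeq b_L/n_L$. Using $n=R/r$ and (\ref{MS}),
\[
n_\infty\simeq\frac{2j_*}{r_L},\qquad 2GM\simeq r_L,\qquad
b_\infty\simeq\frac{2j_*r_Lb_L}{w_L}\simeq2r_Lb'_L\simeq8\sigma GM .
\]
Thus $M$ and $\beta_\infty$ diverge at $\mathsf C$, which completes the proof of (A).

The same formulae show that $(b/b_\infty)^2$ and $r'^2=\iota^2/R^2$ both equal $1-2GM/r+O(\delta)+o(1)$ on $r\ge(2+\zeta)GM$, for any fixed $\zeta>0$. Finally $(j-\iota)'=wV_u-n$, so
\[
\int_0^\infty wV_u\,dx=j_\infty+\lim(s-\iota)\simeq j_*,\qquad
S\simeq\tfrac12\beta_\infty M .
\]
This reduction of the entropy to a flux follows the idea used in [5,7]. Since $\delta$ is arbitrary, (B) is proved.

\medskip
\emph{The value of $\sigma$ in the dynamical model.} Put $a_\pm=b\pm b^{-1}$, so that $m^2=a_-^2-4$. On the wall define
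\[
\gamma=f'+a_-f,\qquad N=a_-\theta+a_+u'-4+2q,\qquad
\mu=w\exp\Big(-\int_0^xa_-\,dx\Big).
\]
The choice of $\gamma$ is suggested by the Rindler zero mode $\sqrt x\,e^{-x^2}$ of [3,11], on which it vanishes. The wall has $H=0$, so $\theta'=-u'^2-2f'^2$ and $u''+\theta u'=2a_+a_-f^2$. Differentiating gives
\begin{align}
(\mu\gamma)'&=\mu fN, \label{G1}\\
N'&=2a_-a_+^2f^2-2a_-f'^2+4\ell ff' \nonumber\\
&=2\gamma\,(a_+^2f-a_-f')+4(\ell-2)ff'. \label{G2}
\end{align}
The bracket multiplying $\gamma$ is positive, since $b\ge1$ and $f'\le0$.

The function $\gamma$ is bounded, and $\mu\to0$ at both ends. Indeed $\mu'/\mu=\theta-a_-$ is at least $c$ for $x\le0$ and tends to $-\infty$ as $x\to\infty$. By (\ref{SIG}) and (\ref{G1}),
\begin{equation}
N(\infty)=4(\sigma-1),\qquad \mu\gamma=-\int_x^\infty\mu fN\,dx. \label{G3}
\end{equation}

Let $\ell\le2$, and suppose that $\gamma>0$ on some maximal interval, possibly infinite. There $N$ increases, by (\ref{G2}). But $\mu\gamma$ vanishes at both ends of the interval, so by (\ref{G1}) $N$ must be positive at some point and negative at a later one. This contradiction shows that $\gamma\le0$ everywhere. Reversing the signs shows that $\gamma\ge0$ everywhere if $\ell\ge2$.

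By (\ref{G3}) at large $x$, it follows that $\sigma\ge1$ for $\ell\le2$ and $\sigma\le1$ for $\ell\ge2$. Hence $\sigma=1$ at $\ell=2$.

Suppose now that $\ell\ne2$ but $N(\infty)=0$. Let $\bar N(x)=\sup_{[x,\infty)}|N|$. At large $x$, (\ref{G3}) gives $|\gamma|\le f\bar N$. Integrating (\ref{G2}) from $x$ to $\infty$ then gives
\[
N=2(\ell-2)f^2+o(1)\bar N .
\]
Since $f$ decreases, $\bar N=O(f^2)$, and so $N$ has the sign of $\ell-2$ at large $x$. By (\ref{G3}) $\gamma$ then has strictly the opposite sign, contradicting what we have just shown. This proves (C) for the dynamical model.

At $\ell=2$ we have $\gamma=N=0$. Differentiation then shows that $b(\theta+u')+2f^2$ is constant, and its value at infinity is $4$. The wall therefore obeys
\begin{equation}
f'=(b^{-1}-b)f,\qquad b'=2-(1+b^2)f^2,\qquad \Phi'=-bf^2 .
\end{equation}
These are heterotic counterparts of the first order equations of [7]. There the first order form is imposed, whereas here it is forced by the regular centre and asymptotic flatness.

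\medskip
\emph{The value of $\sigma$ in the frozen model.} Let
\[
W=2/b+a_-f^2,\qquad \eta=b(h-W),\qquad \Lambda=H-u'+W .
\]
The function $W$ resembles the prepotential used for thermal domain walls in [12]. On the wall, (\ref{HH}) gives $h^2=u'^2+f'^2-V$ and $h'=u'h-2u'^2-2f'^2$. Substituting these and completing squares, we obtain
\begin{equation}
\eta'+\Lambda\eta=-b\Big[\Big(u'-\frac{2-f^2}{b}\Big)^2+(f'+a_-f)^2+(\ell-2+b^2)f^4\Big]. \label{BOG}
\end{equation}

Let $\ell\ge5/3$. Since $b^2\ge1/3$ in $\Omega$, the right side is non-positive, and it is negative for $x\le0$. Also $f^2\le2/\ell\le6/5$, so $W>(2-f^2)/b\ge4/(5b)$. Hence $\Lambda\ge c$ for $x\le0$, where $u'$ is small and $\eta$ is bounded. The function $\eta\exp\int_0^x\Lambda$ thus starts from zero at $-\infty$, becomes negative, and never increases.

By (\ref{SIG}), $\eta\to2(\sigma-1)$, so $\sigma\le1$. If $\sigma=1$, then $\Lambda=H+(2-b')/b+a_-f^2$ is integrable at $+\infty$, and $\eta$ cannot tend to zero. Therefore $\sigma<1$, which completes the proof of (C).

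\section{Conclusions}

The finite regions of broken symmetry phase proposed in [2] exist in the quartic model, for every mass and every positive coupling, and they survive when the dilaton is restored. They extend from the Hagedorn regime to arbitrarily large objects with a Schwarzschild exterior and an entropy of order the area.

Thermal equilibrium alone does not give them the Hawking entropy, contrary to the expectation in [2,3]. The coefficient is set by the boundary layer. With a dynamical dilaton the Hawking temperature and entropy are both recovered at exactly one coupling, $\lambda=16\pi G$.

We have not shown that string theory selects this coupling. The heterotic value quoted in [13], if carried over unchanged, appears to lie on the side $\sigma<1$. In any case the boundary layer has string scale gradients, so terms omitted from (\ref{ACT}) may change $\sigma$. In the dynamical model the string coupling grows exponentially with depth, so the classical description of a large star requires a very small coupling at infinity. Uniqueness, stability, the value of $\sigma$ in the frozen model for $\lambda<40\pi G/3$, and the nucleation mechanism of [2] remain open.

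\bigskip
\noindent\textbf{References}
\medskip

[1] J.J.Atick and E.Witten, {\em Nucl. Phys. B\/} {\bf 310} (1988) 291.

[2] M.Hewitt, {\em Vacuum instability and gravitational collapse}, hep-th/0211037.

[3] M.Hewitt, arXiv:1309.7578; arXiv:1504.04830. See also arXiv:1510.03066.

[4] G.T.Horowitz and J.Polchinski, {\em Phys. Rev. D\/} {\bf 57} (1998) 2557.

[5] Y.Chen, J.Maldacena and E.Witten, arXiv:2109.08563.

[6] R.Emparan, L.Lehner and S.Trezzi, arXiv:2608.23077.

[7] R.Brustein, A.Giveon, N.Itzhaki and Y.Zigdon, arXiv:2112.03048. See also R.Brustein and Y.Zigdon, arXiv:2107.09001.

[8] C.Krishnan and S.Talukdar, arXiv:2411.16669.

[9] S.Coleman, {\em Phys. Rev. D\/} {\bf 15} (1977) 2929.

[10] I.Antoniadis, J.-P.Derendinger and C.Kounnas, hep-th/9902072.

[11] T.G.Mertens, H.Verschelde and V.I.Zakharov, arXiv:1307.3491.

[12] I.Bakas, A.Bilal, J.-P.Derendinger and K.Sfetsos, hep-th/0006222.

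[13] R.Brustein and Y.Zigdon, arXiv:2201.03541.

\end{document}
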